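\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\code}{\operatorname{code}}

\title{The Cost of Training Few Neurons in Few Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ReLU network with one hidden layer of $k$ neurons can be trained to optimality on $n$ points of $\R^d$ in time $n^{O(kd)}$. It has been open whether the problem is fixed-parameter tractable in $k+d$. We show that it is W[1]-hard in $k$ already in the plane, even if we only ask for zero training error and all numbers have $O(\log n)$ bits.

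We also determine the exponent up to a constant factor. Under the Exponential Time Hypothesis (ETH), time $n^{\Omega(kd)}$ is necessary in every dimension $d\ge2$ and for every loss function. For $d\ge4$ we obtain this bound with numbers of $O(\log n)$ bits, both for training with the absolute loss and for separating two point sets by an intersection of $k$ halfspaces. For the latter problem, four is the smallest dimension in which the bound holds.

Our starting point is the use of the moment curve by Cohen-Addad, de Mesmay, Rotenberg and Roytman in their lower bounds for clustering. The curve gives $k$ hyperplanes that can all be compared in pairs, and we store $\Omega(kd)$ vertices of a graph in small perturbations of these hyperplanes.
\end{abstract}

\section{Introduction}

Fitting a small neural network to data is a basic algorithmic problem in machine learning. Its complexity has been studied since the work of Megiddo~\cite{Meg} and of Blum and Rivest~\cite{BR}.

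We consider two standard forms of the problem. In \emph{ReLU training}, we are given $n$ labelled points in $\R^d$ and look for a function
\[
f(x)=\sum_{j=1}^k a_j\max\{0,g_j(x)\},\qquad a_j\in\R,\quad g_j\text{ affine},
\]
of minimum loss. In \emph{polyhedral separation}, the points are blue and red, and we look for $k$ halfspaces whose intersection contains every blue point and no red point. This amounts to training $k$ threshold neurons that feed an AND gate.

\paragraph{The Parameters $k$ and $d$:}
A hyperplane can split $n$ points in $n^{O(d)}$ ways. Trying every split for every neuron solves polyhedral separation in time $n^{O(kd)}$. Arora, Basu, Mianjy and Mukherjee~\cite{ABMM} obtained the same bound for ReLU training with a convex loss, by solving a convex program for each choice of splits.

Neither parameter can be dropped from this bound, since ReLU training is NP-hard for constant $k$~\cite{GKMR} and for $d=2$~\cite{FH}. This leaves room for a running time of $F(k,d)\cdot n^{O(1)}$, which would make small networks on low-dimensional data tractable for samples of any size. Froese and Hertrich~\cite{FH} found such an algorithm for zero training error when all $a_j$ are positive, and they left the general case open. To our knowledge, no lower bound on the exponent that grows with $k$ was known for ReLU training.

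\paragraph{Our Results:}
We answer the question in the negative, and we show that exhaustive search has the right exponent.
\begin{itemize}
\item Deciding whether $k$ ReLUs fit the data exactly is W[1]-hard in $k$ for $d=2$, with numbers of $O(\log n)$ bits (Theorem~\ref{thm:plane}).
\item Under ETH, this problem requires exponent $\Omega(kd)$ for all $d\ge2$ (Theorem~\ref{thm:exact}). Here the numbers have $O(kd\log n)$ bits.
\item Under ETH, for all $d\ge4$, exponent $\Omega(kd)$ is required even with numbers of $O(\log n)$ bits, both for polyhedral separation (Theorem~\ref{thm:sep}) and for ReLU training with the absolute loss (Theorem~\ref{thm:abs}).
\end{itemize}
The first two results concern zero error. They therefore apply to every loss that vanishes exactly on correct predictions, and to every multiplicative approximation of the optimal loss. The constants hidden in $\Omega(kd)$ are absolute, so either parameter may be fixed while the other grows. Polyhedral separation in $\R^3$ takes time $n^{O(\sqrt k)}$ (Proposition~\ref{prop:three}), so the dimension in Theorem~\ref{thm:sep} cannot be lowered. We do not know whether exact fitting with $O(\log n)$-bit numbers requires the full exponent $\Omega(kd)$.

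\subsection*{Related Work}

Polyhedral separation is NP-hard for $k=2$~\cite{Meg,BR} and polynomial in the plane~\cite{EP}. For hardness of ReLU training in high dimension see Goel et al.~\cite{GKMR}, and for tractable architectures see Brand, Ganian and Rocton~\cite{BGR}.

\paragraph{Lower Bounds in Terms of $d$.}
Froese, Hertrich and Niedermeier~\cite{FHN} proved an $n^{\Omega(d)}$ bound for training one ReLU with positive error. Froese and Hertrich~\cite{FH} proved it for four ReLUs and zero error. Giannopoulos, Knauer and Rote~\cite{GKR} had earlier shown that separation by two hyperplanes is W[1]-hard in $d$.

\paragraph{Lower Bounds in Terms of $k$.}
Cohen-Addad, de Mesmay, Rotenberg and Roytman~\cite{CMRR} proved an $n^{\Omega(k)}$ bound for $k$-median in $\R^4$. Bringmann, Kisfaludi-Bak, Pilipczuk and van Leeuwen~\cite{BKPL} proved one for covering points by orthants in $\R^4$. In both problems the $k$ objects come from a list given in the input, whereas neurons may be placed anywhere. Bonnet, Giannopoulos and Lampis~\cite{BGL} proved an $n^{\Omega(k/\log k)}$ bound for splitting a two-coloured planar point set into monochromatic cells by $k$ arbitrary lines.

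\subsection{Roadmap}
Section~\ref{sec:prelim} contains the definitions and the facts about the moment curve. Section~\ref{sec:warm} encodes a clique by tests on $k$ affine functions. Section~\ref{sec:sep} turns the tests into an instance of polyhedral separation, and Section~\ref{sec:abs} transfers the result to ReLU networks. Section~\ref{sec:exact} treats exact fitting. Section~\ref{sec:three} records the upper bound in $\R^3$.

\subsection{Overview of Ideas and Techniques}

\paragraph{Lower bounds from four dimensions on:}
The reduction in~\cite{CMRR} assigns two consecutive points of the moment curve to each vertex of a graph. Any two such pairs lie on an empty sphere, whose centre is a private place for representing an edge. We use the dual picture. The $k$ halfspaces dual to points of the curve bound a polyhedron in which any two disjoint pairs of consecutive facets meet, away from all other facets.

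Our curve carries the $k$ halfspaces of the solution instead of the vertices of the graph. A few data points pin each halfspace close to its facet. The remaining freedom is a small affine perturbation, which has room for $\Omega(d)$ vertex names. Two consecutive facets store a name $v$ with opposite signs, so that one can express $v>u$ and the other $v<u$. A red point near the meeting place of two pairs then expresses ``$v\ne u$ or $v'\ne u'$''. Every two pairs meet, so all the constraints of a clique of size $\Omega(kd)$ can be checked with no further halfspaces.

\paragraph{From halfspaces to ReLUs:}
Two ReLUs form a steep ramp from $0$ to $1$. We sample a function with $r$ steps along a few parallel lines, and we show that every fit by $2r$ ReLUs is a sum of $r$ ramps. The idea of counting kinks on nearby parallel lines comes from the planar gadgets of Froese and Hertrich~\cite{FH}.

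\paragraph{Exact fitting from two dimensions on:}
Two ramps of different steepness cannot cancel at two points of their sloped part on a vertical line. If we ask them to cancel on a fine grid with a few gaps, the sloped part must sit in a gap. This selects a number from a list, and one pair of ramps can make $d-1$ such selections. A data point on several ramps then checks a linear equation between the selected numbers. With long numbers one equation is enough, and the moment curve is not needed. With short numbers we need many equations, and we keep them apart by placing them on the planar moment curve.

\section{Preliminaries}\label{sec:prelim}

Write $[N]=\{1,\dots,N\}$, and let
\[
\rho(u)=\max\{0,u\},\qquad \sigma(u)=\rho(u)-\rho(u-1)=\min\{1,\max\{0,u\}\}.
\]
A \emph{network} with $k$ neurons is a function $\sum_{j=1}^k a_j\rho(g_j)$ with $a_j\in\R$ and $g_j$ affine. If $U$ is affine, the \emph{ramp} $\sigma(U)$ is a network with two neurons. We write points of $\R^d$ as $x=(z,y)$ with $z\in\R^{d-1}$ and $y\in\R$, and we call $y$ the vertical coordinate. The unit vectors of $\R^{d-1}$ are $e_1,\dots,e_{d-1}$. An affine function is \emph{$M$-bounded} if all its coefficients, including the constant term, have absolute value at most $M$.

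\begin{definition}[Polyhedral Separation]~\\
\textbf{Input:} Blue and red points in $\mathbb{Q}^d$, and an integer $k$.\\
\textbf{Parameters:} $k$ and $d$.\\
\textbf{Output:} Whether some intersection of at most $k$ closed halfspaces contains all blue points and no red point.
\end{definition}

\begin{definition}[ReLU Training]~\\
\textbf{Input:} Points $x_1,\dots,x_n\in\mathbb{Q}^d$ with labels $b_i\in\mathbb{Q}$, an integer $k$, and a bound $\gamma\in\mathbb{Q}$.\\
\textbf{Parameters:} $k$ and $d$.\\
\textbf{Output:} Whether some network $f$ with $k$ neurons has $\sum_i \operatorname{loss}(f(x_i),b_i)\le\gamma$.
\end{definition}

The \emph{absolute loss} is $|f(x_i)-b_i|$. The problem \emph{ReLU Interpolation} asks for $f(x_i)=b_i$ for all $i$. Our proofs remain valid if an arbitrary affine function may be added to the network, so an output bias or a skip connection makes no difference.

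Throughout, $n$ is the number of points and $L$ is the bit length of the input. An instance has \emph{short numbers} if every numerator and denominator has $O(\log n)$ bits, with an absolute constant. A problem \emph{requires exponent $\Omega(kd)$} in a range of pairs $(k,d)$ if there is $\alpha>0$ such that, for each pair in the range with $kd$ large enough, the problem restricted to that pair has no $O(L^{\alpha kd})$-time algorithm. This excludes time $F(k,d)L^{o(kd)}$ for every function $F$. It also excludes time $F(k)L^{o(k)}$ for each fixed $d$ in the range.

We reduce from two problems. In $K$-Clique we are given a graph on $[N]$ and ask for $K$ pairwise adjacent vertices. In $K$-SUM we are given $K$ lists of $N$ nonnegative integers and a target, and we ask for one number from each list so that their sum is the target. ETH~\cite{IPZ} asserts that, for some $s>0$, 3-SAT on $\nu$ variables cannot be solved in time $O(2^{s\nu})$.

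\begin{fact}[\cite{CHKX,PW}]\label{fact:eth}
Under ETH there is $\alpha_0>0$ such that, for every large enough fixed $K$, neither $K$-Clique nor $K$-SUM with numbers of $O(K\log N)$ bits can be solved in time $O(N^{\alpha_0K})$.
\end{fact}

We recall why this form holds. By the sparsification lemma~\cite{IPZ} and the textbook reductions, ETH gives a $2^{\Omega(\nu)}$ bound for 3-Colouring on $\nu$ vertices and for Subset Sum on $\nu$ numbers of $O(\nu)$ bits. Split the vertices or numbers into $K$ blocks and list the partial solutions of each block. This produces an instance with $N=2^{O(\nu/K)}$.

\subsection{Properties of the Moment Curve}\label{sec:moment}

Let $d\ge4$. To the point $(t,t^2,t^3,t^4)$ of the moment curve we associate the hyperplane $y=\ell_t(z)$, where
\[
\ell_t(z)=t^4+z_3t^3+z_2t^2+z_1t .
\]
For $x=(z,y)$ put $q_x(t)=\ell_t(z)-y$. A point $x$ is then the same as a monic quartic $q_x$ together with the $d-4$ \emph{spare coordinates} $z_4,\dots,z_{d-1}$.

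Fix $k$. A rational point $p$ is a \emph{site} if, for every $j\in[k]$, either $q_p(j)=0$ or $q_p(j)\ge1/2$. Let $Z(p)=\{j\in[k]:q_p(j)=0\}$. Thus $p$ lies on the hyperplanes indexed by $Z(p)$ and well below the others. The first item of the next lemma is the familiar description of faces of a cyclic polytope~\cite{Gale}.

\begin{lemma}\label{lem:moment}
The following hold for any rational values of the spare coordinates.
\begin{enumerate}
\item Suppose that $q_p$ is $(t-a)^2(t-c)^2$ or $(t-a)(t-a-1)(t-c)(t-c-1)$, with all roots in $[k]$. Then $p$ is a site and $Z(p)$ is the set of roots.
\item The midpoint of two such sites $p,p'$ is a site, with zero set $Z(p)\cap Z(p')$.
\item For a site $p$ and rationals $(h_j)_{j\in Z(p)}$, there is $\Delta\in\mathbb{Q}^d$ with $q_{p+w\Delta}(j)=wh_j$ for all $j\in Z(p)$ and all $w$. The numerators and denominators of $\Delta$ are polynomially bounded in $k$ and in those of the $h_j$.
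\end{enumerate}
\end{lemma}
\begin{proof}
At every integer, $(t-a)^2$ and $(t-a)(t-a-1)$ take nonnegative integer values. This gives the first item. The second follows because the midpoint has polynomial $(q_p+q_{p'})/2$. For the third, observe that $q_{p+w\Delta}-q_p$ is $w$ times a polynomial of degree at most three, whose coefficients are, up to sign, four coordinates of $\Delta$. Since $|Z(p)|\le4$, Lagrange interpolation provides this polynomial. We set the other coordinates of $\Delta$ to zero.
\end{proof}

\section{Warm-up: Storing a Clique in $k$ Affine Functions}\label{sec:warm}

We first give the combinatorial part of the reduction. The unknowns are affine functions $\varphi_1,\dots,\varphi_k$ on $\R^d$. In the next section, $\varphi_j$ will measure how far the $j$th hyperplane is pushed into the polyhedron.

A \emph{test} consists of a site $p$, an integer threshold $h_j$ for each $j\in Z(p)$, and a colour. The functions \emph{pass with error $\eta$}
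\begin{itemize}
\item a blue test if $\varphi_j(p)\le h_j+\eta$ for all $j\in Z(p)$;
\item a red test if $\varphi_j(p)\ge h_j-\eta$ for some $j\in Z(p)$.
\end{itemize}

\begin{theorem}\label{thm:tests}
Let $k\ge6$, $d\ge4$ and $K=\lfloor k/6\rfloor\lfloor (d-1)/3\rfloor$. From a graph on $[N]$ we can compute, in polynomial time, $O(K^2N^2)$ tests and an integer $M=(Nkd)^{O(1)}$ with the following properties. The integer $M$ bounds $k$, $d$, and the absolute values of all numerators and denominators in the tests. If the graph has a $K$-clique, then some $M$-bounded affine functions pass all tests with error $0$. If some affine functions pass all tests with error $1/5$, then the graph has a $K$-clique.
\end{theorem}

Let $G=\lfloor k/6\rfloor$ and $m=\lfloor(d-1)/3\rfloor$. For $g\in[2G]$, \emph{group} $g$ owns the three indices
\[
a=3g-2,\qquad b=3g-1,\qquad c=3g,
\]
and $m$ \emph{variables} $(g,i)$, $i\in[m]$, with values in $[N]$. The group and its variables are \emph{left} if $g\le G$ and \emph{right} otherwise. Number the left variables from $1$ to $K$, and do the same on the right. Consider a left variable and a right variable. If they have the same number, a pair of values $(u,u')$ is \emph{forbidden} when $u\ne u'$. If they have different numbers, it is forbidden when $uu'$ is not an edge. An assignment without forbidden pairs exists exactly when the graph has a $K$-clique.

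Since $3(m-1)\le d-4$, we can choose three disjoint blocks $\zeta^1,\zeta^2,\zeta^3\in\R^{m-1}$ of spare coordinates. Any remaining coordinates are zero in all our sites. Let $\omega_1,\dots,\omega_{m-1}$ be the unit vectors of $\R^{m-1}$, and let $\omega_m=0$. Each variable $(g,i)$ has two sites $B$ and $B'$. Each pair of a left variable $(g,i)$ and a right variable $(g',i')$ has a site $A$. Writing $a',b'$ for the first two indices of group $g'$, these sites are:
\[
\begin{array}{c|c|c}
\text{site}&\text{polynomial}&(\zeta^1,\zeta^2,\zeta^3)\\\hline
A&(t-a)(t-b)(t-a')(t-b')&(\omega_i,\omega_{i'},0)\\
B&(t-a)^2(t-c)^2&(0,0,\omega_i)\\
B'&(t-b)^2(t-c)^2&(0,0,-\omega_i)
\end{array}
\]
We create the following tests. The zero sets are given by Lemma~\ref{lem:moment}.
\begin{enumerate}
\item[(T1)] For each variable and each of its sites $A$, blue tests with threshold $0$ at the midpoints of $AB$, $AB'$ and $BB'$. Their zero sets are $\{a\}$, $\{b\}$ and $\{c\}$, where $a,b,c$ are the indices of the group of that variable.
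\item[(T2)] For each variable and each $s\in[N-1]$, a red test at $B$ with $(h_a,h_c)=(-s,s+1)$, and a red test at $B'$ with $(h_b,h_c)=(s+1,-s)$.
\item[(T3)] At each site $A$, a blue test with $(h_a,h_b,h_{a'},h_{b'})=(N,-1,N,-1)$.
\item[(T4)] At each site $A$, for each forbidden pair $(u,u')$, a red test with $(h_a,h_b,h_{a'},h_{b'})=(u+1,1-u,u'+1,1-u')$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:tests}]
Take an assignment without forbidden pairs. For a group with values $v_1,\dots,v_m$, let $\delta=(v_i-v_m)_{i<m}$. Let $\zeta$ stand for $\zeta^1$ if the group is left and for $\zeta^2$ if it is right. Define
\begin{align*}
\varphi_a(x)&=v_m\bigl(1-2q_x(b)\bigr)+\delta\cdot(\zeta-\zeta^3),\\
\varphi_b(x)&=-v_m\bigl(1-q_x(a)/2\bigr)-\delta\cdot(\zeta+\zeta^3),\\
\varphi_c(x)&=v_m\bigl(1-q_x(a)/2\bigr)+\delta\cdot\zeta^3 .
\end{align*}
Set $\varphi_j=0$ for $j>6G$. These functions are affine and $O(Nk^4)$-bounded, so a suitable $M$ exists. We have $q_B(b)=1$, $q_{B'}(a)=4$ and $v_m+\delta\cdot\omega_i=v_i$. Hence, at the sites of a variable with value $v$,
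\[
\varphi_a(A)=\varphi_c(B)=\varphi_b(B')=v,\qquad
\varphi_b(A)=\varphi_a(B)=\varphi_c(B')=-v .
\]
The tests (T1) hold with equality. The tests (T2) say that $v\le s$ or $v\ge s+1$, and (T3) says that $1\le v\le N$. The tests (T4) say that $v\neq u$ or $v'\ne u'$, where $v,v'$ are the values of the two variables. All tests are passed with error $0$.

Conversely, suppose that all tests are passed with error $1/5$. Fix a variable. Give it as value the least $v\in[N-1]$ with $\varphi_a(B)\ge-v-1/5$, or $v=N$ if there is none. We claim that, at each of its sites $A$,
\begin{equation}\label{eq:decode}
\varphi_a(A)\le v+3/5\qquad\text{and}\qquad\varphi_b(A)\le-v+3/5 .
\end{equation}
By (T1), each of the sums
\[
\varphi_a(A)+\varphi_a(B),\qquad \varphi_b(A)+\varphi_b(B'),\qquad \varphi_c(B)+\varphi_c(B')
\]
is at most $2/5$. The first inequality in~\eqref{eq:decode} follows from the first sum if $v<N$, and from (T3) if $v=N$. The second inequality follows from (T3) if $v=1$. If $v>1$, consider (T2) with $s=v-1$. By the choice of $v$, index $a$ does not pass the test at $B$. So $\varphi_c(B)\ge v-1/5$, and therefore
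\[
\varphi_c(B')\le-v+3/5<-s-1/5 .
\]
Thus index $c$ does not pass the test at $B'$, and $\varphi_b(B')\ge v-1/5$. The second sum now gives the second inequality.

If two variables had received a forbidden pair of values, then by~\eqref{eq:decode} all four functions would miss their thresholds in the corresponding test (T4) by at least $2/5$. This is impossible, so the graph has a $K$-clique.
\end{proof}

\section{Hardness of Polyhedral Separation in Four or More Dimensions}\label{sec:sep}

\begin{theorem}\label{thm:sep}
Under ETH, Polyhedral Separation requires exponent $\Omega(kd)$ for $k\ge6$ and $d\ge4$, even with short numbers.
\end{theorem}

Take the tests and the integer $M$ of Theorem~\ref{thm:tests}. Let $w=M^{-C}$, where $C$ is a large absolute integer constant. Each test at a site $p$ becomes a point $x=p+w\Delta$ of the same colour. By Lemma~\ref{lem:moment} we can choose $\Delta$ so that, for all $j\in Z(p)$,
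\[
q_x(j)=w(h_j+1/10)\ \text{ if the test is blue},\qquad
q_x(j)=w(h_j-1/10)\ \text{ if it is red}.
\]

We add \emph{anchors} to hold the halfspaces in place. For $j\in[k]$, let $(z^j,\ell_j(z^j))$ be the point with polynomial $(t-j)^4$ and zero spare coordinates. The \emph{neighbours} of $z^j$ are the points $z^j\pm e_i/(2k^3)$, $i\in[d-1]$. If $z$ is $z^j$ or a neighbour, then $(z,\ell_j(z))$ is a site with zero set $\{j\}$. Indeed, its polynomial vanishes at $j$ and differs from $(t-j)^4$ by at most $1/2$ on $[k]$. Choose an integer $H=M^{O(1)}$ such that every $M$-bounded affine function has absolute value at most $H-1$ at these sites. The red anchor of $j$ is $(z^j,\ell_j(z^j)+wH)$. The blue anchors of $j$ are the points $(z,\ell_j(z)-wH)$, where $z$ ranges over the neighbours of $z^j$.

\begin{lemma}\label{lem:anchor}
There is $Q=M^{O(1)}$, with $Q\ge M$ and independent of $w$, such that the following holds. Every closed halfspace that contains the blue anchors of $j$ and misses its red anchor has the form $\{x:q_x(j)\ge w\varphi(x)\}$ with $\varphi$ affine and $Q$-bounded.
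\end{lemma}
\begin{proof}
Write the halfspace as $\lambda q_x(j)\ge\psi(z)$ with $\lambda\in\R$ and $\psi$ affine. The blue anchors give $\psi\le\lambda wH$ at the neighbours of $z^j$, and hence at $z^j$ by averaging. The red anchor gives $\psi(z^j)>-\lambda wH$. So $\lambda>0$, and we may put $\varphi=\psi/(\lambda w)$. Now $|\varphi(z^j)|\le H$, and $\varphi\le H$ at all neighbours. It follows that every partial derivative of $\varphi$ has absolute value at most $4k^3H$. The constant term has absolute value at most $H+4k^3H\|z^j\|_1$.
\end{proof}

Every point of the instance, including the anchors, has the form $x=p+w\Delta$, where $p$ is a site. The vectors $p$ and $\Delta$ do not depend on $w$ and have norm $M^{O(1)}$. Also $q_p(j)\ge1/2$ for $j\in[k]\setminus Z(p)$. So for every large enough absolute constant $C$, each such point and each $Q$-bounded affine function $\varphi$ satisfy
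\begin{equation}\label{eq:small}
|\varphi(x)-\varphi(p)|<1/10,\qquad\text{and}\qquad q_x(j)>w\varphi(x)\ \text{ for all } j\in[k]\setminus Z(p).
\end{equation}

\begin{lemma}\label{lem:sep}
If the graph has a $K$-clique, then the points are separated by $k$ halfspaces $\{x:q_x(j)\ge w\varphi_j(x)\}$, $j\in[k]$, with each $\varphi_j$ being $M$-bounded. If the points are separated by any $k$ halfspaces, then the graph has a $K$-clique.
\end{lemma}
\begin{proof}
For the first claim, take $M$-bounded functions that pass all tests with error $0$. By~\eqref{eq:small}, a point $p+w\Delta$ lies in halfspace $j$ whenever $j\notin Z(p)$. For a blue test and every $j\in Z(p)$ we have $\varphi_j(x)<h_j+1/10$, so the point lies in all the halfspaces. For a red test, some $j\in Z(p)$ has $\varphi_j(x)>h_j-1/10$, so the point is cut off. The anchors are classified correctly by the choice of $H$.

For the second claim, choose for each $j$ a halfspace of the solution that misses the red anchor of $j$. By Lemma~\ref{lem:anchor} it is $\{x:q_x(j)\ge w\varphi_j(x)\}$ for a $Q$-bounded $\varphi_j$. By~\eqref{eq:small} it contains the red anchors of all other indices. The chosen halfspaces are therefore distinct, and they make up the whole solution.

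The point of a red test at $p$ is cut off by some halfspace $j$. By~\eqref{eq:small} we have $j\in Z(p)$ and $\varphi_j(p)>h_j-1/5$. Likewise, the point of a blue test gives $\varphi_j(p)<h_j+1/5$ for all $j\in Z(p)$. Theorem~\ref{thm:tests} now yields a $K$-clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
The instance has $n=O(K^2N^2+kd)$ points and is built in time $(Nkd)^{O(1)}$. Its numbers have $O(\log(Nkd))$ bits. They are short because $n\ge\max\{N-1,kd\}$. Since $K\ge kd/66$, the theorem follows from Lemma~\ref{lem:sep} and Fact~\ref{fact:eth}.
\end{proof}

\section{Hardness of ReLU Training in Four or More Dimensions}\label{sec:abs}

\begin{theorem}\label{thm:abs}
Under ETH, ReLU Training with the absolute loss requires exponent $\Omega(kd)$ for even $k\ge12$ and $d\ge4$, even with short numbers.
\end{theorem}

The main step is to force a network to be a sum of ramps. We do this for arbitrary hyperplanes and all $d\ge2$, since we need it again in Section~\ref{sec:exact}.

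Let $\ell_1,\dots,\ell_r$ be $J$-bounded affine functions on $\R^{d-1}$, where $J\ge1$. Assume that they have integer coefficients and pairwise distinct constant terms. Let $\theta_1,\dots,\theta_r\in\{-1,1\}$ and $0<\eps\le1/32$. The \emph{probes} are the points $0$ and $\pm e_i/(4J)$ of $\R^{d-1}$. The \emph{frame} consists of the points
\[
(z,\ \ell_j(z)+h\eps),\qquad z\text{ a probe},\quad j\in[r],\quad h\in\{\pm2,\pm3,\pm4\},
\]
where the point $(z,y)$ has label $\sum_{j}\theta_j\mathbf 1[y>\ell_j(z)]$. At each probe, the values $\ell_j(z)$ are in the same order as at $0$, and they differ by at least $1/2\ge16\eps$. In particular, every frame point has vertical distance at least $2\eps$ from every hyperplane $y=\ell_j(z)$.

\begin{lemma}\label{lem:frame}
Let $f$ be the sum of an affine function and a network with at most $2r$ neurons. If $f$ fits the frame exactly, then $f=\sum_{j=1}^r\theta_j\sigma(U_j)$ on all of $\R^d$, for some nonconstant affine functions $U_j$. Moreover,
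\[
\sigma(U_j(z,y))=\mathbf 1[y>\ell_j(z)]\qquad\text{whenever}\qquad |y-\ell_j(z)|\ge3\eps\,(1+4J\|z\|_1).
\]
\end{lemma}
\begin{proof}
Order the indices so that $\ell_1(0)<\dots<\ell_r(0)$. On the vertical line over a probe $z$, call the open interval $|y-\ell_j(z)|<3\eps$ \emph{window $j$}. The windows on a line are disjoint.

\emph{Counting kinks.} The three chords of $f$ between the frame points with $h=-3,-2,2,3$ have slopes $0$, $\theta_j/(4\eps)$ and $0$. So $f$ is neither convex nor concave on the closure of window $j$. The window therefore contains the kink of a neuron with positive output weight and the kink of a neuron with negative output weight. A neuron has at most one kink on a line. Hence there are exactly $2r$ neurons, and on each probe line every window contains the kinks of exactly two of them, one of each sign.

In particular, every neuron depends on $y$. Using $\rho(-u)=\rho(u)-u$, we can write $f$ as an affine function $f_0$ plus $2r$ terms $\pm\lambda\rho(y-\beta(z))$, with $\lambda>0$ and $\beta$ affine. This does not change the signs or the kinks.

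\emph{Each neuron uses the same window over all probes.} Suppose that this is known for the neurons that use windows $1,\dots,j-1$ over $0$. Take a neuron that uses window $j$ over $0$. Over two opposite probes $\pm e_i/(4J)$ the lower windows are full, so $\beta-\ell_j>-3\eps$ at both. These two values have sum $2(\beta-\ell_j)(0)<6\eps$, so each is less than $9\eps$. Window $j+1$, if it exists, starts at least $13\eps$ above $\ell_j$. The neuron thus uses window $j$ over both probes, which completes the induction.

For this neuron, $|\beta-\ell_j|<3\eps$ at all probes. So the partial derivatives of $\beta-\ell_j$ have absolute value less than $12J\eps$, and
\begin{equation}\label{eq:kink}
|\beta(z)-\ell_j(z)|<3\eps\,(1+4J\|z\|_1)\qquad\text{for all } z\in\R^{d-1}.
\end{equation}

\emph{Each pair is a ramp.} Write the two neurons of window $j$ as $\rho(V_j^+)-\rho(V_j^-)$, where $V_j^\pm$ are affine and increasing in $y$. Put $f_j=f_0+\sum_{i\le j}(V_i^+-V_i^-)$. On a probe line, $f$ agrees with $f_j$ at the frame points of index $j$ with $h=3,4$. Both have label $\theta_1+\dots+\theta_j$, so the affine function $f_j$ has this value on the whole line. The probe lines affinely span $\R^d$, and therefore $f_j\equiv\theta_1+\dots+\theta_j$. In the same way, the points of index $1$ with $h=-3,-4$ give $f_0\equiv0$.

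It follows that $V_j^+-V_j^-\equiv\theta_j$. The pair thus equals $\theta_j\sigma(U_j)$, with $U_j=V_j^+$ if $\theta_j=1$ and $U_j=V_j^-$ if $\theta_j=-1$. The ramp $\sigma(U_j)$ is $0$ below both kinks and $1$ above both. The last claim now follows from~\eqref{eq:kink}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abs}]
Let $r=k/2$, and take the instance of Section~\ref{sec:sep} for $r$ halfspaces. Label each blue point $0$. Include each red point twice, with labels $1$ and $r$. Add the frame for the functions $\ell_1,\dots,\ell_r$ of Section~\ref{sec:moment}, with $J=r^4$, $\eps=1/32$ and all $\theta_j=1$. Let $\gamma$ be $r-1$ times the number of red points. We have $|u-1|+|u-r|\ge r-1$, with equality exactly for $u\in[1,r]$. So a network has loss at most $\gamma$ if and only if it fits the frame, vanishes on the blue points, and takes values in $[1,r]$ on the red points.

Such a network equals $\sum_j\sigma(U_j)$ by Lemma~\ref{lem:frame}. The $r$ halfspaces $\{U_j\le0\}$ then separate the points, and Lemma~\ref{lem:sep} gives a clique.

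Conversely, suppose that there is a clique, and take the functions $\varphi_j$ of Lemma~\ref{lem:sep}. Let $U_j(x)=\lambda\,(w\varphi_j(x)-q_x(j))$, where $\lambda$ is so large that every positive value of $U_j$ at a data point is at least $1$. On the data, $\sum_j\sigma(U_j)$ counts the halfspaces that miss the point. This count is $0$ on blue points and lies in $[1,r]$ on red points. A frame point $x$ has norm $r^{O(1)}$, so $|w\varphi_j(x)|<1/16\le|q_x(j)|$ when the constant $C$ is large enough. Hence $U_j(x)>0$ exactly when $y>\ell_j(z)$, and the frame is fitted too.

The numbers are short and the clique size is $\Omega(kd)$. Fact~\ref{fact:eth} completes the proof.
\end{proof}

\section{Hardness of Exact Fitting in Two or More Dimensions}\label{sec:exact}

\begin{theorem}\label{thm:exact}
Under ETH, ReLU Interpolation requires exponent $\Omega(kd)$ for $k$ divisible by four and $d\ge2$, even with numbers of $O(kd\log n)$ bits.
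\end{theorem}

\begin{theorem}\label{thm:plane}
ReLU Interpolation with $d=2$ is W[1]-hard parameterized by $k$, even with short numbers.
\end{theorem}

Both reductions pass through the following problem. Let $m=d-1$, and let $M,D\ge1$ and $W\ge2$ be integers. A \emph{list system} consists of:
\begin{itemize}
\item $M$-bounded affine functions $\ell_1,\dots,\ell_G$ on $\R^m$, with integer coefficients and pairwise distinct constant terms;
\item for each $g\in[G]$ and $i\in[m]$, a list $X_{g,i}\subseteq\frac1D\Z\cap[1,W-1]$ whose elements are at least $3/2$ apart;
\item \emph{equations} $(z,y,\tau)\in\Z^m\times\Z\times\frac1D\Z$ with $\|z\|_1\le M$ and $|y|\le M$.
\end{itemize}
A \emph{solution} consists of vectors $\xi_g\in X_{g,1}\times\dots\times X_{g,m}$, $g\in[G]$, such that every equation satisfies
\begin{equation}\label{eq:list}
\sum_{g:\ \ell_g(z)=y}\xi_g\cdot z=\tau .
\end{equation}

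\begin{lemma}\label{lem:list}
From a list system we can compute labelled points in $\R^d$ that are fitted exactly by a network with $4G$ neurons if and only if the system has a solution. There are $O(GmW)$ points plus one for each equation. The running time is polynomial in $W$ and the size of the system. Every number has $O(\log(GMDW))$ bits, plus the bit length of a target $\tau$.
\end{lemma}

\subsection{From List Systems to Data}

Put $R=8M^2W$, $w=1/(128R^2)$ and $\eta=1/(2DGM)$. Give each $g\in[G]$ a \emph{partner} $G+g$, with
\[
\ell_{G+g}(z)=\ell_g(z)+z_1+\dots+z_m-R .
\]
Set $(\theta_j,\mu_j)=(1,1)$ for $j\le G$ and $(\theta_j,\mu_j)=(-1,2)$ for $j>G$. The $2G$ functions are $2R$-bounded and have distinct constant terms. The data set starts with their frame, for $J=2R$ and $\eps=w$. The networks we have in mind are
\begin{equation}\label{eq:form}
f=\sum_{j=1}^{2G}\theta_j\sigma(U_j),\qquad
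U_j(z,y)=\frac12+\mu_j\left(\frac{y-\ell_j(z)}{w}-\frac{\xi_j\cdot z}{R}\right),\qquad \xi_j\in\R^m .
\end{equation}

A \emph{check} at an integer point $(z,y)$, with height $h$ and value $b$, is the data point $(z,y+wh)$ with label $b+\sum_{j:\ell_j(z)<y}\theta_j$. We say that it \emph{involves} the indices $j$ with $\ell_j(z)=y$. For a list $X$, define
\[
T(X)=\Bigl\{h\in\tfrac14\Z\cap[-1,W+1]:\operatorname{dist}(h,X)\ge\tfrac12\Bigr\}
\ \cup\ \Bigl\{u\pm\tfrac12,\ u\pm\bigl(\tfrac12+\eta\bigr):u\in X\Bigr\}.
\]
We add four kinds of checks.
\begin{enumerate}
\item[(C1)] For $j\in[2G]$, at $(0,\ell_j(0))$: the heights $h\in\{0,1/8\}$, with values $\theta_j(1/2+\mu_jh)$.
\item[(C2)] For $g\in[G]$ and $i\in[m]$, at $(2Re_i,\ell_g(2Re_i))$: height $0$ with value $0$, and height $2W$ with value $1$.
\item[(C3)] For $g\in[G]$ and $i\in[m]$, at $(Re_i,\ell_g(Re_i))$: every height in $T(X_{g,i})$, with value $0$.
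\item[(C4)] For each equation $(z,y,\tau)$, at $(z,y)$: height $0$, with value $\frac12|\{g\in[G]:\ell_g(z)=y\}|-\tau/R$.
\end{enumerate}

A check (C1) involves only $j$. At $z=Re_i$ and $z=2Re_i$, both $\ell_g(z)$ and $\ell_{G+g}(z)$ are congruent to $\ell_g(0)$ modulo $R$. These residues differ for different $g$, because $R>2M$. The two functions agree at $Re_i$ and differ at $2Re_i$. So (C2) involves only $g$, and (C3) involves only $g$ and its partner. Finally, (C4) involves no partner, since there $\ell_{G+g}(z)\le M^2+2M-R<-M\le y$.

\begin{lemma}\label{lem:gaps}
Let $X$ be one of the lists. Every element of $T(X)$ has distance at least $1/2$ from $X$. If $u\in[0,W]$ has distance more than $\eta$ from $X$, then at least two elements $h\in T(X)$ satisfy $|h-u|<1/2$.
\end{lemma}
\begin{proof}
The first claim holds because the elements of $X$ are at least $3/2$ apart and $\eta\le1/2$. For the second, suppose first that $\eta<|u-u'|<1$ for some $u'\in X$. If $u>u'$, take $u'+1/2$ and $u'+1/2+\eta$. The case $u<u'$ is symmetric. Otherwise $\operatorname{dist}(u,X)\ge1$, and every multiple of $1/4$ in $(u-1/2,u+1/2)$ belongs to $T(X)$.
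\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
The size bounds are immediate from the construction. Every check has $\|z\|_1\le2R$ and $|h|\le2W\le R$. Its data point therefore has vertical distance at least $1-Rw\ge1/2$ from every hyperplane that it does not involve. Consider a function $\sum_j\theta_j\sigma(U_j)$ in which each ramp not involved in the check takes the value $\mathbf 1[y>\ell_j(z)]$ at the data point. Such a function fits the check exactly when
\begin{equation}\label{eq:check}
\sum_{j:\ \ell_j(z)=y}\theta_j\,\sigma\bigl(U_j(z,y+wh)\bigr)=b .
\end{equation}

Suppose first that the system has a solution. Put $\xi_{G+g}=\xi_g$ and take the network~\eqref{eq:form}, which has $4G$ neurons. At a frame point, $|y-\ell_j(z)|/w\ge2$ and $|\xi_j\cdot z|/R\le1/8$ for all $j$, so the frame is fitted. At a check that does not involve $j$, the two corresponding quantities are at least $64R^2$ and at most $2W$. So it remains to verify~\eqref{eq:check}. This is immediate for (C1). With $u=\xi_{g,i}$ and $u'=\xi_{G+g,i}$, the checks (C2) and (C3) read
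\begin{gather}
\sigma(1/2-2u)=0,\qquad \sigma(1/2+2W-2u)=1,\label{eq:range}\\
\sigma(1/2+h-u)=\sigma\bigl(1/2+2(h-u')\bigr)\quad\text{for all } h\in T(X_{g,i}).\label{eq:cancel}
\end{gather}
The first line holds because $1\le u\le W-1$. The second holds because $u'=u$ and $|h-u|\ge1/2$ by Lemma~\ref{lem:gaps}. In (C4), each involved ramp has argument $1/2-\xi_g\cdot z/R$. This lies in $(0,1)$, because $|\xi_g\cdot z|\le WM\le R/8$. So~\eqref{eq:check} is equivalent to~\eqref{eq:list}, which holds.

Conversely, suppose that a network with $4G$ neurons fits the data. By Lemma~\ref{lem:frame} it equals $\sum_j\theta_j\sigma(U_j)$ for some affine functions $U_j$. Since $3w(1+16R^2)<1/2$, the same lemma shows that~\eqref{eq:check} holds for every check. By (C1), the ramp $\sigma(U_j)$ takes the value $1/2+\mu_jh\in(0,1)$ at $(0,\ell_j(0)+wh)$ for two heights $h$. Hence $U_j$ takes these values too, and it has the form~\eqref{eq:form} for some $\xi_j\in\R^m$.

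Fix $g\in[G]$ and $i\in[m]$, and let $u=\xi_{g,i}$ and $u'=\xi_{G+g,i}$. From~\eqref{eq:range} we get $u\in[0,W]$. If $h\in T(X_{g,i})$ and $|h-u|<1/2$, then both sides of~\eqref{eq:cancel} lie in $(0,1)$, so $h-u=2(h-u')$. At most one $h$ satisfies this equation. By Lemma~\ref{lem:gaps}, $u$ is within $\eta$ of $X_{g,i}$.

Since $\xi_g\in[0,W]^m$ for $g\in[G]$, the checks (C4) give~\eqref{eq:list} as before. Now round every $\xi_{g,i}$ to a nearest element of its list. The left side of~\eqref{eq:list} changes by at most $GM\eta<1/D$ and becomes a multiple of $1/D$. It therefore still equals $\tau$, and the rounded vectors are a solution.
\end{proof}

\subsection{The Two Reductions}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $G=k/4$ and $K=Gm-1$, so that $K\ge kd/8-1$. Take an instance of $K$-SUM with numbers $s_{\kappa,p}\in[0,S]$, where $\kappa\in[K]$, $p\in[N]$ and $S\ge1$. We may assume that its target $s^*$ lies in $[0,KS]$. Put $D=2KS$, $W=2KN+2$ and $M=Gm$. Use the functions
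\[
\ell_g(z)=g\,(z_1+\dots+z_m-m),\qquad g\in[G].
\]
As the $K+1$ lists, in any order, take
\[
\{2p+s_{\kappa,p}/D:p\in[N]\}\quad\text{for }\kappa\in[K],\qquad\text{and}\qquad\{2p:p\in[KN]\}.
\]
There is a single equation, with $z=(1,\dots,1)$, $y=0$ and $\tau=2(KN+1)+s^*/D$. Every $\ell_g$ vanishes at $z$, so the equation says that the $K+1$ selected elements have sum $\tau$.

Let $p_1,\dots,p_{K+1}$ be the selected indices. We have $|\sum_{\kappa\le K}s_{\kappa,p_\kappa}-s^*|/D\le1/2$. So the equation holds if and only if
\[
\sum_{\kappa\le K+1}p_\kappa=KN+1\qquad\text{and}\qquad\sum_{\kappa\le K}s_{\kappa,p_\kappa}=s^* .
\]
For any $p_1,\dots,p_K$, the first condition can be met by a choice of $p_{K+1}\in[KN]$. The list system is thus equivalent to the $K$-SUM instance. Lemma~\ref{lem:list} turns it into $O(K^2N)$ labelled points, with numbers of $O(\log(KNS))$ bits, to be fitted by $k$ neurons. Fact~\ref{fact:eth} completes the proof.
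\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
We reduce from $K$-Clique with $K\ge3$. Here $m=D=1$. We use a Behrend-type encoding of the vertices, as Abboud, Lewi and Williams~\cite{ALW} do in their reduction from Clique to $K$-SUM. Let
\[
\code(v)=2(v+KNv^2),\qquad \tau_0=K\code(N),\qquad W=\tau_0+1 .
\]
A sum of fewer than $K$ codes determines both the sum of the vertices and the sum of their squares, because the former is less than $KN$.

Build an auxiliary graph with a node for each $i\in[K]$, a node for each two-element set $\{i,j\}\subseteq[K]$, and a node $*$. Its edges, which we call \emph{links}, carry the following lists of even integers in $[1,W-1]$:
\[
\begin{array}{c|c}
\text{endpoints}&\text{list}\\\hline
i\text{ and }\{i,j\}&\{\code(v):v\in[N]\}\\
i\text{ and }*&\{\tau_0-(K-1)\code(v):v\in[N]\}\\
\{i,j\}\text{ and }*&\{\tau_0-\code(u)-\code(v):uv\text{ an edge}\}
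\end{array}
\]
We ask for one element of each list such that, at every node other than $*$, the incident links have sum $\tau_0$.

A clique $v_1,\dots,v_K$ gives such a choice, by using $v_i$ on the links at $i$ and the edge $v_iv_j$ on the link from $\{i,j\}$ to $*$. Conversely, take any such choice. Let $v_{ij}$ be the vertex chosen on the link from $i$ to $\{i,j\}$, and let $v_i$ be the vertex chosen on the link from $i$ to $*$. The condition at $i$ gives
\[
\sum_{j\ne i}v_{ij}=(K-1)v_i\qquad\text{and}\qquad\sum_{j\ne i}v_{ij}^2=(K-1)v_i^2 .
\]
Hence $\sum_{j\ne i}(v_{ij}-v_i)^2=0$. The condition at $\{i,j\}$ then gives an edge $uv$ with $u+v=v_i+v_j$ and $u^2+v^2=v_i^2+v_j^2$. So $\{v_i,v_j\}=\{u,v\}$, and $v_1,\dots,v_K$ form a clique.

It remains to express this as a list system. Assign distinct primes of size $K^{O(1)}$ to the nodes, and place the node with prime $\pi$ at the point $(\pi,\pi^2)$ of the planar moment curve. The link between $\pi$ and $\pi'$ gets the function
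\[
\ell(z)=(\pi+\pi')z-\pi\pi' .
\]
The constant terms are distinct by unique factorization. Since $z^2-\ell(z)=(z-\pi)(z-\pi')$, the line of a link passes through its two endpoints and through no other node. The equation $(\pi,\pi^2,\pi\tau_0)$ therefore states exactly the condition at the node with prime $\pi$. We include it for every node other than $*$.

We have $G=O(K^2)$, $M=K^{O(1)}$ and $W=O(K^2N^3)$. Lemma~\ref{lem:list} gives, in polynomial time, an equivalent planar instance with $k=4G=O(K^2)$. It has at least $\max\{K,N\}$ points and its numbers have $O(\log(KN))$ bits, so they are short.
\end{proof}

\section{An Algorithm for Polyhedral Separation in Three Dimensions}\label{sec:three}

The following is a direct consequence of a theorem of Bringmann et al.~\cite{BKPL}. It shows that Theorem~\ref{thm:sep} needs its fourth dimension.

\begin{proposition}\label{prop:three}
Polyhedral Separation in $\R^3$ can be solved in time $n^{O(\sqrt k)}L^{O(1)}$.
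\end{proposition}
\begin{proof}
By~\cite{BKPL}, given a set $P$ of points and a set $\mathcal H$ of halfspaces in $\R^3$, one can decide with $|\mathcal H|^{O(\sqrt k)}|P|^{O(1)}$ operations whether at most $k$ members of $\mathcal H$ cover $P$. Halfspaces cut $O(n^3)$ different subsets out of our input. In polynomial time we compute one halfspace for each subset, with no input point on its boundary. Let $\mathcal H$ consist of those that contain no blue point, and let $P$ be the set of red points. Taking complements, a cover of $P$ by at most $k$ members of $\mathcal H$ exists exactly when the instance can be separated.
\end{proof}

\end{document}
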